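\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\rat}{\dashrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ml}{\mathcal{M}}
\newcommand{\Nl}{\mathcal{N}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\kk}{\mathbf{K}}
\newcommand{\okk}{\overline{\mathbf{K}}}
\newcommand{\Autz}{\mathrm{Aut}^{\circ}}
\newcommand{\ant}{\mathrm{ant}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
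\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Mori Del Pezzo fibrations via centralizers]{Maximal automorphism groups of Mori Del Pezzo fibrations via centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth projective curve of positive genus in characteristic zero. Fong and Zimmermann listed the Mori Del Pezzo fibrations over $C$ whose connected automorphism group is maximal, and the maximal connected algebraic subgroups of $\Bir(C\times\p^2)$. We give a short proof of both classifications, in which the Sarkisov program is replaced by the computation of centralizers on rational surfaces. It turns out that two families of quadric bundles must be added to the lists and that some entries can be removed. We prove that the amended lists are exact.
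\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The group $\Bir(X)$ of birational transformations of a ruled variety is usually far from being an algebraic group, and a classical way to approach it is through its \emph{maximal connected algebraic subgroups}. These were found by Enriques for $X=\p^2$ \cite{Enr93} and by Umemura for $X=\p^3$, in a series of articles ending with \cite{Ume85}. Blanc, Fanelli and Terpereau later recovered Umemura's list from the Minimal Model Program \cite{BFT}.

Let now $C$ be a smooth projective curve of genus $g(C)\geq1$ over an algebraically closed field $\bk$ of characteristic zero. Fong treated $C\times\p^1$ in \cite{Fon20}, and $\p^1$-bundles over ruled surfaces in \cite{Fon23}. In \cite{FZ26}, Fong and Zimmermann studied Mori Del Pezzo fibrations over $C$ (their Theorem~A) and the group $\Bir(C\times\p^2)$ (their Theorem~C). Their proof rests on the equivariant Sarkisov program, on a reduction to $\p^2$-bundles followed by a study of transition matrices and of stability, on standard conic bundles, and on the classification in \cite{Fon23}.

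\medskip

We prove both classifications without any of these tools, from two observations on a maximal group $G$.
\begin{enumerate}
\item Suppose that $G$ acts trivially on $C$. A vector group normalized by $G$ can be multiplied by rational functions on $C$, which enlarges $G$. So there is no such vector group, and this leaves only three possibilities for $G$.
\item Suppose that $G$ acts non-trivially on $C$. Then $X=A\times^HF$, where $A\subset G$ is central and $F$ is a fibre. The group $G$ and its maximality are read off from the centralizer of the commutative group $H$ on the surface $F$.
\end{enumerate}

Both ideas have precedents. Enlarging a group by fibrewise translations is the mechanism behind the examples of \cite{Fon20,FZi22,Kol24}. The second observation is Brion's method for homogeneous bundles \cite{Bri12}; for projective bundles, the description of the automorphisms as a centralizer is \cite[Theorem 2.1]{Bri13}. The decomposition $X=A\times^HF$ also appears in \cite[Theorem 4.3]{FZ26}, when the kernel of the action on $C$ is finite. What we add is to apply it to all birational models at once, so that it decides maximality. The finite groups that we meet, and their birational conjugacy classes, are found in Blanc's article \cite{Bla09}.

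\subsection{Main results}

Over an elliptic curve, the indecomposable $\p^{r-1}$-bundles are Atiyah's bundles $\Al_{r,e}=\p(\El_{r,e})$, where $\El_{r,e}$ is indecomposable of rank $r$ and degree $e\in\{0,\dots,r-1\}$ \cite{Ati57}. The bundle $\El_{2,0}$ is the non-split extension of $\Ol_C$ by $\Ol_C$.

Let $B\to C$ be a double cover, with $B$ smooth and irreducible. It is given by a line bundle $\Nl$ and a section $s$ of $\Nl^{\otimes2}$, and we put
\[
Q_B=\{x_0^2-x_1x_2=sx_3^2\}\subset\p(\Ol_C^{\oplus3}\oplus\Nl^{-1}).
\]
This is a smooth threefold, a Mori Del Pezzo fibration of degree $8$ over $C$, and $\SO_3\simeq\PGL_2$ acts on it. Finally, let $W_8\simeq\Z/4\times\Z/2$ be the subgroup of $\Aut(\p^1\times\p^1)$ generated by $(x,y)\mapsto(-y,x)$ and $(x,y)\mapsto(x^{-1},y^{-1})$.

\begin{theoremA}\label{thm:A}
Let $\pi\colon X\to C$ be a Mori Del Pezzo fibration of degree $d$, where $g(C)\geq1$, and suppose that $\Autz(X)$ is non-trivial. Then $\Autz(X)$ is a maximal connected algebraic subgroup of $\Bir(X)$ if and only if we are in one of the following mutually exclusive cases.
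\begin{enumerate}[(1)]
\item $g(C)=1$ and
 \begin{enumerate}[(a)]
 \item $d\leq4$, and $\Autz(X)$ is an elliptic curve that acts non-trivially on $C$.
 \item $d=8$ and
  \begin{enumerate}[(i)]
  \item $\Autz(X)\simeq\PGL_2$ acts diagonally on a general fibre, and the double cover of $C$ defined by the two rulings of the generic fibre is ramified;
  \item $X\simeq Q_B$ with $B\to C$ \'etale, and $\Autz(X)\simeq B\times\PGL_2$;
  \item $X\simeq E\times^{W_8}(\p^1\times\p^1)$ for an isogeny $E\to C$ with kernel $W_8$, and $\Autz(X)\simeq E$.
  \end{enumerate}
 \item $d=9$, the map $\Autz(X)\to\Autz(C)$ is onto with kernel $N$, and
  \begin{enumerate}[(i)]
  \item $X\simeq\Al_{3,1}$ or $X\simeq\Al_{3,2}$, and $N\simeq(\Z/3)^2$;
  \item $X\simeq\p(\El_{2,0}\oplus\Ml)$ with $\Ml\in\Pic^0(C)$ of infinite order, and $N\simeq\Ga\times\Gm$;
  \item $X\simeq\p(\Ol_C\oplus\Ll\oplus\Ml)$ with $\Ll,\Ml\in\Pic^0(C)$, where either both are trivial and $N\simeq\PGL_3$, or exactly one is trivial and $N\simeq\GL_2$, or $\Ll^{\otimes n}\otimes\Ml^{\otimes m}\not\simeq\Ol_C$ for all coprime $n,m\in\Z$ and $N\simeq\Gm^2$.
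  \end{enumerate}
 \end{enumerate}
\item $g(C)\geq2$ and
 \begin{enumerate}[(a)]
 \item $d=8$, and $\Autz(X)\simeq\PGL_2$ acts diagonally on a general fibre.
 \item $d=9$, $X\simeq C\times\p^2$ and $\Autz(X)\simeq\PGL_3$.
 \end{enumerate}
\end{enumerate}
\end{theoremA}

\begin{theoremA}\label{thm:B}
Let $g(C)\geq1$. The maximal connected algebraic subgroups of $\Bir(C\times\p^2)$ are exactly the groups $\varphi^{-1}\Autz(X)\varphi$, where $\varphi\colon C\times\p^2\rat X$ is birational and $X$ is one of the following Mori fibre spaces. All of them are birational to $C\times\p^2$, and none appears under two headings.
\begin{enumerate}[(I)]
\item $g(C)=1$ and
 \begin{enumerate}[(1)]
 \item $X=Q_B$ for a double cover $B\to C$, or $X$ is as in case {\rm(1)(b)(iii)} or {\rm(1)(c)} of Theorem~\ref{thm:A};
 \item $X=S\times\p^1$, where $S$ is $\Al_{2,0}$, $\Al_{2,1}$ or $\p(\Ol_C\oplus\Ll)$ with $\Ll\in\Pic^0(C)$;
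 \item $X=\Al_{2,1}\times_C\p(\Ol_C\oplus\Ll)$, where $\Ll\in\Pic^0(C)$ and $\Ll^{\otimes2}\not\simeq\Ol_C$;
 \item $X=\p\big(\Ol_{C\times\p^1}\oplus(\Ml\boxtimes\Ol_{\p^1}(b))\big)$, where $b\geq2$ and $\Ml\in\Pic^0(C)$.
 \end{enumerate}
\item $g(C)\geq2$ and $X$ is $C\times\p^2$, $C\times\p^1\times\p^1$, or $Q_B$ for a double cover $B\to C$.
\end{enumerate}
\end{theoremA}

These statements differ from \cite[Theorems A and C]{FZ26}, which need two corrections. The first is a matter of convention: the trivial group must be excluded in Theorem~\ref{thm:A}, as it is maximal when $g(C)\geq2$ and $d\leq4$. The second is that the threefolds (1)(b)(ii) and (1)(b)(iii) are missing there. The first omission can be checked by hand.

\begin{example}\label{ex:missing}
Let $B$ be an elliptic curve, $\tau\in B$ a point of order two and $C=B/\langle\tau\rangle$. The quotient $X$ of $B\times\p^1\times\p^1$ by $(b,x,y)\mapsto(b+\tau,y,x)$ is a smooth quadric bundle over $C$ with $\rho(X/C)=1$. It is $Q_B$, because the exchange of the factors acts on the quadric $x_0^2-x_1x_2=x_3^2$ by $x_3\mapsto-x_3$.

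The group $B\times\PGL_2$ acts on $X$ with two orbits, of dimensions $2$ and $3$. So an equivariant birational map over $C$ from $X$ to a normal projective threefold has no indeterminacy point. It contracts no curve since $\rho(X/C)=1$, hence it is an isomorphism. Thus $\Autz(X)$ is maximal, acts transitively on $C$, and has no other model over $C$.
\end{example}

The omission comes from \cite[Lemma 3.2]{FZ26}: a non-square of $\bk(C)$ may have even order at every point, and then it gives no singular fibre.

Apart from these two corrections, Theorems~\ref{thm:A} and~\ref{thm:B} imply \cite[Theorems A and C]{FZ26}, and they add the converses. They also shorten the lists. Degrees $5$ and $6$ never give a maximal group, contrary to \cite[Corollary 5.8]{FZ26}, which depends on the same lemma. Neither does $\Al_{2,1}\times_C\Al_{2,1}$ (Remark~\ref{rem:square}), and the family (I)(2)(v) of \cite[Theorem C]{FZ26} is not needed. The case $\p(\El\oplus\Ml)$ with $\El$ stable and $g(C)\geq2$, left open in \cite{FZ26}, does not occur. We neither use nor reprove \cite[Theorem B]{FZ26}, which concerns the different Mori fibre spaces carrying a given group.

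\subsection{Plan of the article}

Section~\ref{s:prelim} collects classical results. Groups that act trivially on $C$ are classified in Section~\ref{s:vertical}. For the other groups, Section~\ref{s:transitive} reduces the problem to a surface, and Section~\ref{s:pairs} solves it there. The theorems are deduced in Section~\ref{s:proofs}.

\subsection{Notations and conventions}
\begin{itemize}
\item We put $\kk=\bk(C)$. Varieties and groups are defined over $\bk$ unless we say otherwise. Mori fibre spaces are projective, $\mathbb{Q}$-factorial and terminal.
\item A \emph{fibration} is a morphism $\pi\colon X\to C$ from a normal projective threefold whose generic fibre $X_\kk$ is a smooth, geometrically rational surface. Since $g(C)\geq1$, every smooth projective birational model of $X$ is again a fibration over $C$.
\item An \emph{algebraic subgroup} of $\Bir(X)$ is the image of an algebraic group acting rationally on $X$. \emph{Maximal} means maximal among the connected algebraic subgroups.
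\item If $H$ acts on a projective variety $F$, then $Z(F,H)$ is the neutral component of the centralizer of $H$ in $\Autz(F)$.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{Algebraic groups}

An algebraic group $A$ is \emph{anti-affine} if $\Ol(A)=\bk$.

\begin{theorem}\label{thm:groups}
Let $G$ be a connected algebraic group.
\begin{enumerate}
\item Every rational action of $G$ is birationally conjugate to a regular action on a smooth projective variety {\rm(\cite{Wei55,Bri22} and equivariant resolution)}.
\item An action of $G$ on $X$ descends along any proper morphism $f\colon X\to Y$ such that $f_*\Ol_X=\Ol_Y$ {\rm\cite[Proposition 4.2.1]{BSU13}}.
\item $G$ has a largest anti-affine subgroup $G_\ant$. It is connected and central, and it is the smallest normal subgroup with affine quotient {\rm\cite[III.3.8]{DG70}}.
\item A variety over $\kk$ with a non-trivial action of $\Ga$ or $\Gm$ is birational over $\kk$ to a product $\p^1\times Y$ {\rm\cite[Theorem 10]{Ros56}}.
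\end{enumerate}
\end{theorem}

\subsection{Rational surfaces}

\begin{definition}
A smooth projective surface $S$ over $\kk$ is \emph{admissible} if $S_{\okk}$ is $\p^2$ or $\F_b$ with $b\neq1$, or if $S$ is a Del Pezzo surface of degree at most $6$ with $\rho(S)=1$.
\end{definition}

The generic fibre of a Mori Del Pezzo fibration is a smooth Del Pezzo surface of Picard rank one. It is admissible, because $\F_1$ and the surface of degree $7$ have a distinguished $(-1)$-curve. The other source of admissible surfaces is the following theorem.

\begin{theorem}[{\cite[Theorems 1, 3 and 4]{Isk79}, \cite[\S4]{Isk96}}]\label{thm:Isk}
A minimal smooth projective surface $S$ over $\kk$ that is $\kk$-rational is admissible and satisfies $K_S^2\geq5$.
\end{theorem}

By Tsen's theorem, the finite extensions of $\kk$ have trivial Brauer group. So the $\kk$-forms of $\p^2$ and $\F_b$ are $\p^2_\kk$, $\F_{b,\kk}$ and the Weil restrictions $R_{L/\kk}\p^1$ along quadratic extensions $L/\kk$. They are all $\kk$-rational. The generic fibre of $Q_B$ is $R_{\bk(B)/\kk}\p^1$.

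In the next two lemmas, the ground field is $\bk$ or $\okk$.

\begin{lemma}\label{lem:low}
Let $F$ be a Del Pezzo surface of degree $d\leq6$. Let $\Gamma$ be a group of isometries of $\Pic(F)$ that fixes $K_F$ and whose invariants have rank one.
\begin{enumerate}
\item The length of every $\Gamma$-orbit of $(-1)$-curves is divisible by $d$.
\item $\Autz(F)$ is a torus, possibly trivial, without non-zero $\Gamma$-invariant cocharacter.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $K_F$ is primitive, so the sum of an orbit is $-aK_F$ with $a\in\Z$. Intersecting with $-K_F$ shows that the length is $ad$.

If $d\leq5$, then $\Autz(F)$ descends to $\p^2$ and fixes four points in general position, so it is trivial. If $d=6$, it is the torus of the toric surface $F$. Its character lattice is the kernel of the map $\Z^6\to\Pic(F)$ given by the six $(-1)$-curves. By (1), the finite group $\Gamma$ permutes these curves transitively. Their sum is non-zero in $\Pic(F)$, so neither the kernel nor its dual has non-zero invariants.
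\end{proof}

The second part of the next lemma is the surface case of a result of Koll\'ar and Szab\'o \cite{KS00}.

\begin{lemma}\label{lem:fixed}
Let $\varphi\colon F\rat F'$ be a birational map of smooth projective surfaces, equivariant for an algebraic group $\Gamma$.
\begin{enumerate}
\item If $\Gamma$ is connected and has no fixed point on $F$, then $\varphi$ is a morphism. If in addition $F$ has no $(-1)$-curve, then $\varphi$ is an isomorphism.
\item If $\Gamma$ is commutative, it has a fixed point on $F$ if and only if it has one on $F'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The indeterminacy locus is finite and $\Gamma$-stable. This gives (1), and shows that $\varphi$ factors into blow-ups of finite orbits and their inverses. A commutative group that fixes a point has an eigenvector in the tangent plane, hence a fixed point on the blow-up. This gives (2).
\end{proof}

\section{When the group acts trivially on the curve}\label{s:vertical}

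Let $X\to C$ be a fibration, and $S$ an admissible surface birational to $X_\kk$. In this section, $G\subset\Bir(X)$ is a non-trivial connected algebraic subgroup that acts trivially on $C$ and regularly on $S$. The action is a homomorphism of $\kk$-groups
\[
\theta\colon G_\kk\to\Autz(S),
\]
which is injective on $G(\bk)$. As $\Autz(S)$ is affine, $G_\ant$ is trivial and $G$ is linear.

\begin{lemma}\label{lem:enlarge}
If $\theta(G_\kk)$ normalizes a non-zero vector $\kk$-subgroup $V\subset\Autz(S)$, then $G$ is not maximal.
\end{lemma}

\begin{proof}
The action of $G_\kk$ on $V$ is linear, so it is given by a coaction
\[
V(\kk)\to V(\kk)\otimes_\kk\kk[G]=V(\kk)\otimes_\bk\bk[G].
\]
Thus $V(\kk)$ is a rational $G$-module of infinite dimension over $\bk$, and it has $G$-submodules $M$ of arbitrarily large finite dimension. The connected $\bk$-group $M\rtimes G$ acts on $S$, hence rationally on $X$. Its image in $\Bir(X)$ contains both $G$ and $M$.
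\end{proof}

To three surfaces $S$ we attach a $\bk$-group $G_S\subset\Autz(S)(\kk)$ and a curve $B_S$:
\[
\begin{array}{c|c|c|c}
S&\Autz(S)(\kk)&G_S&B_S\\ \hline
\p^2&\PGL_3(\kk)&\PGL_3(\bk)&C\\
\p^1\times\p^1&\PGL_2(\kk)^2&\PGL_2(\bk)^2&C\\
R_{\bk(B)/\kk}\p^1&\PGL_2(\bk(B))&\PGL_2(\bk)&B
\end{array}
\]
In the last row, $G_S$ acts diagonally on $S_{\okk}=\p^1\times\p^1$.

\begin{lemma}\label{lem:constant}
If $S$ is in the table and $G$ is reductive, then $G$ is conjugate under $\Autz(S)(\kk)$ to a subgroup of $G_S$.
\end{lemma}

\begin{proof}
The map $\theta$ amounts to one or two homomorphisms $G_L\to\PGL_{n,L}$, where $L=\bk(B_S)$. Each of them lifts to a representation $\widetilde G_L\to\SL_{n,L}$, for an isogeny $\widetilde G\to G$ defined over $\bk$: take the simply connected cover of the derived group, and the $n$-th power map on the central torus. A representation of the split reductive group $\widetilde G_L$ is a sum of highest weight modules, so it is defined over $\bk$ in a suitable basis of $L^n$.
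\end{proof}

\begin{proposition}\label{prop:vertical}
The group $G$ is maximal if and only if $S$ is in the table, $G$ is conjugate to $G_S$ under $\Autz(S)(\kk)$, and $g(B_S)\geq2$.
\end{proposition}

\begin{proof}
Suppose that $G$ is maximal. Lemma~\ref{lem:enlarge}, applied to the image of the centre of the unipotent radical of $G$, shows that $G$ is reductive. Applied to the unipotent radical of $\Aut(\F_b)$, it shows that $S\not\simeq\F_b$ for $b\geq2$. A subgroup $\Gm\subset G$ gives a non-zero Galois-invariant cocharacter of $\Autz(S)$, so Lemma~\ref{lem:low} excludes the degrees $d\leq6$. Hence $S$ is in the table, and $G$ is conjugate to $G_S$ by Lemma~\ref{lem:constant}.

If $g(B_S)=1$, the translations of $B_S$ act on $C\times\p^2$, on $C\times\p^1\times\p^1$ or on the threefold of Example~\ref{ex:missing}, and they commute with $G_S$. So $g(B_S)\geq2$.

Conversely, let $g(B_S)\geq2$ and let $G'\supset G_S$ be a connected algebraic subgroup of $\Bir(X)$. Regularize it on a smooth projective model $X'\to C$. Since $G_S$ has no fixed point on $S_{\okk}$, the map $S\rat X'_\kk$ is an isomorphism by Lemma~\ref{lem:fixed}(1).

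Suppose that $G'$ acts non-trivially on $C$. Then $g(C)=1$ and the action is transitive, so $X'\to C$ is smooth. The Galois action on $\Pic(S_{\okk})$ is therefore unramified, so $B_S\to C$ is \'etale and $g(B_S)=1$, a contradiction.

Hence $G'$ acts on $S$. The group $G_S$ lies in no proper parabolic subgroup of $\Autz(S_{\okk})$, so it normalizes no non-trivial connected unipotent subgroup \cite[\S30.3]{Hum75}. Thus $G'$ is reductive, and Lemma~\ref{lem:constant} gives $\dim G'\leq\dim G_S$.
\end{proof}

\section{When the group acts transitively on the curve}\label{s:transitive}

A connected group that acts non-trivially on $C$ acts transitively, and then $g(C)=1$. In this section and the next, $C$ is an elliptic curve, which we identify with $\Autz(C)$.

\subsection{From threefolds to surfaces}

Consider an exact sequence
\begin{equation}\label{eq:ext}
1\to H\to A\to C\to1,\qquad A\text{ anti-affine},\quad H\text{ affine}.
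\end{equation}
Both groups are commutative. If $H$ acts faithfully on a smooth projective rational surface $F$, then $F$ has an ample $H$-linearized line bundle. So the associated bundle $A\times^HF=(A\times F)/H\to C$ is a fibration, on which $A$ acts faithfully. The next proposition follows Brion's argument in \cite{Bri12,Bri13}.

\begin{proposition}\label{prop:structure}
Let $\pi\colon X\to C$ be a fibration such that $G=\Autz(X)$ acts non-trivially on $C$. Let $N$ be the kernel of $G\to C$, and put $F=\pi^{-1}(0)$, $A=G_\ant$ and $H=A\cap N$.
\begin{enumerate}
\item $A$ is the unique anti-affine subgroup of $G$ that maps onto $C$. The group $H$ is affine and acts faithfully on the smooth rational surface $F$, and $X\simeq A\times^HF$.
\item With $Z=Z(F,H)$, we have $G=AZ$, $N=HZ$ and $\dim G=\dim Z+1$.
\item The groups $\Gal(\okk/\kk)$ and $H$ have the same image in the isometry group of $\Pic(X_{\okk})\simeq\Pic(F)$. In particular, $\rho(X_\kk)$ is the rank of $\Pic(F)^H$, and $X_\kk$ is minimal if and only if $F$ is $H$-minimal.
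\end{enumerate}
\end{proposition}

\begin{proof}
(1) By transitivity, all fibres are smooth rational surfaces. Their connected automorphism groups are affine, so $(N^\circ)_\ant$ acts trivially on $X$, and $N$ is affine. The cokernel of $A\to C$ is complete and is a quotient of the affine group $G/A$, so it is trivial. Therefore $C=A/H$ and $X\simeq A\times^HF$.

If $A'\subset G$ is anti-affine and maps onto $C$, then $A'\subset A$. Moreover $G/A'$ is a quotient of $N$, hence is affine, and so $A'=A$. Finally, $N$ commutes with $A$ and $AF=X$, so $N$ acts faithfully on $F$.

(2) The action of $N$ on $F$ commutes with $H$, so $N^\circ\subset Z$. Conversely, $Z$ acts on $X$ by $z[a,f]=[a,zf]$. Hence $N^\circ=Z$. As $G=AN$ is connected, we get $G=AZ$, and then $N=HZ$.

(3) The surface $X_\kk$ is the twist of $F$ by the generic fibre of the $H$-torsor $A\to C$, and $H^\circ$ acts trivially on $\Pic(F)$. So the Galois group acts through the monodromy $\Gal(\okk/\kk)\to H/H^\circ$ of the cover $A/H^\circ\to C$. This map is onto because $A$ is connected.
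\end{proof}

From now on we fix \eqref{eq:ext}. A \emph{pair} $(F,H)$ is a smooth projective rational surface $F$ with a faithful action of $H$, and we write $Z=Z(F,H)$. We call the pair \emph{maximal} if $\Autz(A\times^HF)$ is maximal.

\begin{proposition}\label{prop:criterion}
The following are equivalent:
\begin{enumerate}
\item the pair $(F,H)$ is not maximal;
\item there is an $HZ$-equivariant birational map $F\rat F'$ to an $H$-minimal smooth projective surface with $\dim Z(F',H)>\dim Z$;
\item $Z$ is strictly contained in a connected algebraic subgroup $Z'\subset\Bir(F)$ that commutes with $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $X=A\times^HF$ and $G=\Autz(X)$.

If (1) holds, there is a $G$-equivariant birational map $\varphi\colon X\rat X'$ over $C$, with $X'$ smooth projective and $\dim\Autz(X')>\dim G$. The uniqueness in Proposition~\ref{prop:structure}(1) gives $\Autz(X')_\ant=A$. So $X'=A\times^HF'$ and $\dim Z(F',H)>\dim Z$. The largest open set on which $\varphi$ is an open immersion is $A$-stable, so it meets $F$. Hence $\varphi$ restricts to an $HZ$-equivariant birational map $F\rat F'$. The connected group $Z(F',H)$ descends to an $H$-minimal model of $F'$, which gives (2).

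Clearly (2) implies (3). If (3) holds, then $A\times Z'$ acts rationally on $X$. Its image in $\Bir(X)$ contains $G=AZ$ and has dimension at least $\dim Z'+1>\dim G$.
\end{proof}

\subsection{From representations to bundles}

Write $H=D\times U$, with $D$ diagonalizable and $U$ a vector group. A character $\chi$ of $D$ gives a line bundle $A\times^H\chi$ of degree zero. A linear form $\ell$ on $U$ gives an extension of $\Ol_C$ by $\Ol_C$, associated with the representation $\left(\begin{smallmatrix}1&\ell\\0&1\end{smallmatrix}\right)$.

\begin{theorem}[{\cite[\S2]{Bri09}, \cite[\S3.3]{Bri12}}]\label{thm:dictionary}
This construction identifies the extensions \eqref{eq:ext} of $C$ by $D\times U$ with the pairs formed by an injective homomorphism $\mathrm{Hom}(D,\Gm)\to\Pic^0(C)$ and an injective linear map $U^\vee\to H^1(C,\Ol_C)$.
\end{theorem}

Thus $U$ is trivial or $\Ga$, and in the second case the Jordan block of size two gives $\El_{2,0}$. If $H$ is finite, then $A$ is an elliptic curve and $H$ is generated by two elements.

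For $n\in\{2,3\}$, let $V_{n^2}\simeq(\Z/n)^2$ be the subgroup of $\PGL_n$ generated by the cyclic permutation of the coordinates and by $\mathrm{diag}(1,\zeta,\dots,\zeta^{n-1})$, where $\zeta$ has order $n$.

\begin{lemma}\label{lem:PGL}
Let $n\in\{2,3\}$ and suppose that $H\subset\PGL_n$. Then one of the following holds:
\begin{enumerate}
\item $H$ has a fixed point on $\p^{n-1}$ and lifts to $\GL_n$. The group $Z(\p^{n-1},H)$ is equal to $\End_H(\bk^n)^\times/\Gm$, and it contains $H$.
\item $H$ is conjugate to $V_{n^2}$. It preserves no proper linear subspace, $Z(\p^{n-1},H)$ is trivial, and $A\times^H\p^{n-1}\simeq\Al_{n,e}$ with $0<e<n$. Every such $\Al_{n,e}$ arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
Lifts to $\GL_n$ of two commuting elements commute up to an $n$-th root of unity. By connectedness, the lifts of $Z(\p^{n-1},H)$ commute with the preimage $\widetilde H$ of $H$. If $\widetilde H$ is commutative, it has an eigenvector, whose stabilizer is a lift of $H$. The units of a finite-dimensional algebra form a connected group, so we obtain (1).

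Otherwise $ab=\zeta ba$ for some $a,b\in\widetilde H$ and some $\zeta$ of order $n$. Then $b$ permutes cyclically the $n$ eigenlines of $a$, so $a,b$ generate a conjugate of $V_{n^2}$ and act irreducibly. Any element of $\widetilde H$ commutes with $a$ and $b$ after multiplication by some $a^ib^j$, and then it is a scalar. So $H=V_{n^2}$ and $Z(\p^{n-1},H)=1$.

In this case, write $A\times^H\p^{n-1}=\p(\El)$ by Tsen's theorem. As $\Ol(A)=\bk$, we have $\End(\El)=\End(\bk^n)^H=\bk$. So $\El$ is indecomposable, and it is not a twist of $\El_{n,0}$, which has a non-zero nilpotent endomorphism \cite[Theorem 5]{Ati57}. Finally, $\Al_{3,1}$ and $\Al_{3,2}$ are exchanged by passing to the dual representation.
\end{proof}

Any quotient of $H$ sits again in a sequence \eqref{eq:ext}. So for any action of $H$ on $\p^1$, the possibilities are the following.
\begin{equation}\label{eq:P1}
\begin{array}{c|c|c|c|c}
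\text{image of }H&1&\text{non-trivial, in }\Gm&\Ga&V_4\\ \hline
Z(\p^1,H)&\PGL_2&\Gm&\Ga&1\\ \hline
A\times^H\p^1&C\times\p^1&\p(\Ol_C\oplus\Ll),\ \Ll\in\Pic^0(C)\setminus\{\Ol_C\}&\Al_{2,0}&\Al_{2,1}
\end{array}
\end{equation}

\section{The maximal pairs}\label{s:pairs}

We go through the pairs for which the generic fibre of $A\times^HF$ is admissible. The candidates found in Propositions~\ref{prop:plane}, \ref{prop:quadric} and~\ref{prop:ruled} are shown to be maximal in Section~\ref{ss:converse}.

\subsection{The case of degree $9$}

\begin{proposition}\label{prop:plane}
Let $F=\p^2$. If $H$ is not conjugate to $V_9$, then $\dim Z\geq2$. If $(F,H)$ is maximal, then in suitable coordinates one of the following holds:
\begin{enumerate}[(a)]
\item $H=V_9$ and $Z=1$;
\item $H=Z=\{(x,y)\mapsto(x+t,cy)\}\simeq\Ga\times\Gm$;
\item $H$ is diagonal with characters $1,1,\mu$, and $Z$ is $\PGL_3$ if $\mu=1$ and $\GL_2$ otherwise;
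\item $H$ is diagonal with characters $1,\lambda,\mu$ such that $\lambda^n\mu^m\neq1$ for all coprime $n,m$, and $Z=\Gm^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:PGL}, we may assume that $H=D\times U\subset\GL_3$. Decompose $\bk^3$ into weight spaces for $D$, and these into Jordan blocks for $U$. We are free to twist by a character.

\emph{Three blocks.} Here $H$ is diagonal. If two characters agree, we obtain (c). Otherwise $Z$ is the diagonal torus, and $H$ acts by $(x,y)\mapsto(\lambda x,\mu y)$. Suppose that $\lambda^n\mu^m=1$ with $n,m$ coprime, and complete $x'=x^ny^m$ to monomial coordinates $(x',y')$. Then $H$ fixes $x'$, so it commutes with $\PGL_2\times\Gm\supsetneq Z$, and the pair is not maximal. This leaves (d).

\emph{Two blocks.} Here $H$ acts by $(x,y)\mapsto(x+t,\mu y)$, where $t\in U=\Ga$ and $\mu$ is a faithful character of $D$. The group $Z$ consists of the maps $(x+a,cy)$ if $\mu\neq1$, and of the maps $(x+a+a'y,cy+e)$ if $\mu=1$. If $\mu$ has infinite order, we obtain (b). If $\mu$ has finite order $n$, then $Z$ is strictly contained in the connected group
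\begin{equation}\label{eq:bigger}
\{(x,y)\mapsto(x+P(y^n),cy+e)\mid\deg P\leq2,\ c\neq0,\ \text{and }e=0\text{ if }n>1\},
\end{equation}
which commutes with $H$. So the pair is not maximal.

\emph{One block.} Here $H=\{\exp(t\nu)\}$ for a regular nilpotent matrix $\nu$. The group $Z=\{\exp(x\nu+y\nu^2)\}\simeq\Ga^2$ acts simply transitively on an open subset of $\p^2$. In the coordinates $(x,y)$ on this orbit, $Z$ is the group of translations and $H$ translates $x$. The group \eqref{eq:bigger} with $n=1$ shows that the pair is not maximal.
\end{proof}

\subsection{The case of degree $8$}

The normal form below is the one used for finite groups in \cite[\S2]{Bla09}.

\begin{proposition}\label{prop:quadric}
Let $F=\p^1\times\p^1$ and suppose that $H$ exchanges the rulings. In suitable coordinates, one of the following holds:
\begin{enumerate}[(a)]
\item $H$ is generated by $(x,y)\mapsto(y,x)$, and $Z$ is the diagonal $\PGL_2$;
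\item $H=W_8$ and $Z=1$;
\item $H$ has a fixed point, $\dim Z=1$, and the pair is not maximal.
\end{enumerate}
\end{proposition}

\begin{proof}
After a change of the coordinate $y$, the group $H$ contains $s\colon(x,y)\mapsto(a(y),x)$ for some $a\in\PGL_2$. An element $(g_1,g_2)\in\PGL_2^2$ commutes with $s$ if and only if $g_1=g_2$ and $g_1$ commutes with $a$. Hence $H$ is generated by $s$ and by the diagonal copy of a group $H_1\subset\PGL_2$, which contains $a$ because $s^2=(a,a)$. Moreover, $Z$ is the diagonal copy of $Z(\p^1,H_1)$.

If $H_1=1$, we obtain (a). If $H_1=V_4$, then $a\neq1$, since $H$ is generated by two elements. We may then assume that $a(y)=-y$, and we obtain (b).

Otherwise $H_1\subset Z(\p^1,H_1)$, and the latter group is $\Gm$ or $\Ga$. It fixes a point, say $\infty$. So $HZ$ fixes $(\infty,\infty)$ and acts on $\A^2$ by affine maps. This action extends to $\p^2$ and preserves a line. Therefore $\dim Z(\p^2,H)\geq2>\dim Z$ by Proposition~\ref{prop:plane}, and we obtain (c).
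\end{proof}

\subsection{The case of degree at most $6$}

\begin{proposition}\label{prop:low}
Let $F$ be a Del Pezzo surface of degree $d\leq6$ such that $\Pic(F)^H$ has rank one. Then $Z=1$ and $\Autz(A\times^HF)=A$ is an elliptic curve. The pair is maximal if and only if $d\leq4$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:low}(2) and Proposition~\ref{prop:structure}(2).

Suppose that the pair is not maximal, and take $F'$ as in Proposition~\ref{prop:criterion}(2). Then $Z(F',H)$ contains $\Ga$ or $\Gm$, which acts on the generic fibre of $A\times^HF'$. By Theorem~\ref{thm:groups}(4), this fibre is birational to $\p^1\times Y$ for a curve $Y$ of genus zero. So it is $\kk$-rational by Tsen's theorem. It is birational to the generic fibre of $A\times^HF$, which is minimal, so Theorem~\ref{thm:Isk} gives $d\geq5$.

Conversely, let $d\in\{5,6\}$. We first check that $H$ is cyclic, using Lemma~\ref{lem:low}(1). If $d=5$, then $H$ is a commutative subgroup of $\Aut(F)=\mathrm{Sym}_5$ of order divisible by $5$, so $H\simeq\Z/5$. If $d=6$, then the image of $H$ in the symmetry group of the hexagon of $(-1)$-curves is commutative and transitive. So it is generated by a rotation $r$ of order $6$. The kernel lies in the fixed locus of $r$ in the torus $\Autz(F)$, which is trivial because $\det(1-r)=1$. So $H\simeq\Z/6$.

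We now use classical links, compare \cite{Isk96,Bla09}. By the holomorphic Lefschetz formula, the cyclic group $H$ fixes a point $p$. At most two $(-1)$-curves pass through any point of $F$, so none passes through $p$, by Lemma~\ref{lem:low}(1). The surface $F$ has five conic bundle structures if $d=5$ and three if $d=6$, and fibres of distinct ones have intersection number $1$. The fibres through $p$ are smooth, and they become disjoint $(-1)$-curves on the blow-up of $p$. Contracting them gives an $H$-surface $F'$ with $K_{F'}^2=9$ or $8$.

A generator of $H$ either lies in $\Autz(F')$, and then in a maximal torus, or exchanges the rulings of $F'=\p^1\times\p^1$. In both cases $Z(F',H)\neq1$; in the second, this follows from Proposition~\ref{prop:quadric} because $W_8$ is not cyclic. So the pair is not maximal.
\end{proof}

\subsection{The case of an invariant ruling}

\begin{proposition}\label{prop:ruled}
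Let $F=\F_b$ with $b\neq1$, and suppose that $H$ preserves a ruling. If $(F,H)$ is maximal, then one of the following holds:
\begin{enumerate}[(a)]
\item $F=\p^1\times\p^1$ and $H$ acts trivially on one factor;
\item $b\geq2$ and $H$ acts on $F\simeq\p(\Ol\oplus\Ol(b))$ by homotheties of $\Ol(b)$;
\item $F$ is $HZ$-equivariantly birational to $\p^1\times\p^1$, on which $H$ acts as a subgroup of $V_4\times\Gm$ that maps onto $V_4$ with non-trivial kernel;
\item $F$ is $HZ$-equivariantly birational to $\p^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that (d) holds whenever $HZ$ lies in a connected commutative subgroup of $\Aut(F)$ with an open orbit. Indeed, this orbit is then the group $\Gm^i\times\Ga^{2-i}$ itself, whose action on itself extends to $\p^2$.

Assume that (a) does not hold. Then some ruling $q\colon F\to\p^1$ has an $HZ$-stable section $\sigma$. For $b\geq2$, take the negative section. For $b=0$, the table \eqref{eq:P1} shows that $HZ$ fixes a point on one factor, unless $H$ acts through $V_4$ on both. In that last case $Z=1$, and $H\simeq V_4$ since $H$ is generated by two elements. Every automorphism of $V_4$ is induced by its normalizer $\mathrm{Sym}_4\subset\PGL_2$. So we may assume that $H$ acts diagonally, and take the diagonal for $\sigma$.

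The complement $F\setminus\sigma$ is a torsor under an $HZ$-linearized line bundle $\Nl$ on $\p^1$. Let $\overline H$ be the image of $H$ in $\Aut(\p^1)$ and let $H_0$ be the kernel. The group $H_0$ acts on $\Nl$ by scalars. If this action is trivial, then $H_0$ consists of translations by global sections of $\Nl$, so $H_0$ is trivial or $\Ga$.

\smallskip
\emph{Case 1: some $h\in H_0$ acts non-trivially on $\Nl$.} The fixed points of $h$ in $F\setminus\sigma$ form an $HZ$-stable section, which identifies $F\setminus\sigma$ with $\Nl$. So $HZ$ lies in the group $\Lambda\subset\Aut(F)$ of fibrewise linear automorphisms of $\Nl$, a central extension of $\PGL_2$ by the homotheties $\Gm$.

If $\overline H=1$, we obtain (b). If $\overline H=V_4$, then $Z=\Gm$. An eigenvector of $H$ in $H^0(\Nl)$ or in $H^0(\Nl^{-1})$ trivializes $\Nl$ birationally, and we obtain (c). In the remaining cases, $R=Z(\p^1,\overline H)$ is $\Gm$ or $\Ga$ and contains $\overline H$. The preimage of $R$ in $\Lambda$ is connected and commutative, contains $HZ$ and has an open orbit. We obtain (d).

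\smallskip
\emph{Case 2: $H_0$ acts trivially on $\Nl$, and $\overline H$ is finite.} If $H=1$, we obtain (b). Otherwise there is a non-empty finite $HZ$-stable subset of $\p^1$. If $\overline H\neq1$, take the points with non-trivial stabilizer in $\overline H$. If $\overline H=1$, then $b\geq2$ and $H$ is a line in $H^0(\Ol(b))$; take its zeros.

Let $\Omega$ be the complement of this set. The finite group $\overline H$ acts faithfully on the affine curve $\Omega$, and it acts on $\Nl$. By Galois descent, $H^0(\Omega,\Nl)^H$ has rank one over $\Ol(\Omega)^H$. So it is a rational $Z$-module of infinite dimension. Its finite-dimensional submodules $M$ act faithfully on $q^{-1}(\Omega)$ by translations. The images of the groups $M\rtimes Z$ in $\Bir(F)$ commute with $H$ and have unbounded dimension, so the pair is not maximal.

\smallskip
\emph{Case 3: $H_0$ acts trivially on $\Nl$, and $\overline H$ is $\Gm$ or $\Ga$.} If $H_0=\Ga$, then $H$ is connected and has an open orbit. A commutative transitive group is its own centralizer, so $Z=H$ and we obtain (d).

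If $H_0=1$, then $H$ acts simply transitively on an open set $\Omega\subset\p^1$, so $q^{-1}(\Omega)\simeq H\times\p^1$ equivariantly. The group $Z$ acts on the base through $\overline H$ and commutes with $H$, so it lies in $H\times\PGL_2$. The inclusion is strict because $Z$ preserves $\sigma$, so the pair is not maximal.
\end{proof}

\begin{remark}\label{rem:square}
The diagonal action of $V_4$ on $\p^1\times\p^1$ falls under Case~2. So the group $\Autz(\Al_{2,1}\times_C\Al_{2,1})$ is not maximal.
\end{remark}

\subsection{Maximality of the remaining pairs}\label{ss:converse}

\begin{lemma}\label{lem:nofixed}
Let $(F,H)$ be a pair such that the generic fibre of $A\times^HF$ is admissible. Suppose that $H$ is diagonalizable, has more than four elements and has no fixed point on $F$. If $Z\neq1$, then $Z=\Gm$, and $H$ preserves a curve $\sigma\simeq\p^1$ on which its image is $V_4$.
\end{lemma}

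\begin{proof}
By Lemma~\ref{lem:PGL} and Propositions~\ref{prop:quadric} and~\ref{prop:low}, the surface $F$ is $\F_b$ with an invariant ruling. We are not in the situation of Proposition~\ref{prop:ruled}(a), where the absence of fixed points would force $H=V_4$. So the proof of that proposition provides a section $\sigma$. Since $H$ has no fixed point on $\sigma$, we have $\overline H=V_4$. Then $H_0$ is non-trivial and diagonalizable. Hence we are in Case~1, and $Z=\Gm$.
\end{proof}

\begin{proposition}\label{prop:converse}
The pairs in Proposition~\ref{prop:plane}{\rm(a)--(d)}, in Proposition~\ref{prop:quadric}{\rm(a),(b)} and in Proposition~\ref{prop:ruled}{\rm(a),(b)} are maximal. So are the pairs $(\p^1\times\p^1,H)$ in Proposition~\ref{prop:ruled}{\rm(c)}.
\end{proposition}

\begin{proof}
Suppose that there is a map $\varphi\colon F\rat F'$ as in Proposition~\ref{prop:criterion}(2), and put $Z'=Z(F',H)$. In each case we contradict $\dim Z'>\dim Z$.

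\smallskip
\emph{The pairs \ref{prop:plane}(c), \ref{prop:quadric}(a) and \ref{prop:ruled}(a),(b).} With one exception, $Z$ has no fixed point, so $\varphi$ is an isomorphism by Lemma~\ref{lem:fixed}(1). The exception is $\GL_2$ acting on $\p^2$. This group has no fixed point on the blow-up $\F_1$ of the origin, so $\F_1\rat F'$ is a morphism. As $F'$ is $H$-minimal, this morphism contracts the $(-1)$-curve, and $\varphi$ is again an isomorphism.

\smallskip
\emph{The pair \ref{prop:plane}(b).} The commutative group $H$ has an open orbit, so $Z'=H=Z$.

\smallskip
\emph{The pairs \ref{prop:plane}(d).} As $H$ lies in the connected group $Z=\Gm^2$, it preserves every $(-1)$-curve. So $F'$ is $\p^2$ or $\F_b$, and $Z$ is a maximal torus of $\Autz(F')$. The roots of $\Autz(F')$ are primitive characters, as is the case for every complete toric variety \cite{Dem70}. Explicitly, they are the $x_i/x_j$ for $\p^2$; for $\F_b$ they are $x^{\pm1}$ and $x^i/y$ with $0\leq i\leq b$, together with $y$ if $b=0$. By assumption no primitive character is trivial on $H$. Hence $Z'$ and $Z$ have the same Lie algebra.

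\smallskip
\emph{The pairs \ref{prop:plane}(a), \ref{prop:quadric}(b) and \ref{prop:ruled}(c).} Here $H$ has no fixed point on $F$, hence none on $F'$ by Lemma~\ref{lem:fixed}(2). The generic fibre of $A\times^HF'$ is minimal and $\kk$-rational, so it is admissible. By Lemma~\ref{lem:nofixed}, we have $Z'=\Gm$, and $H$ acts on a curve $\sigma\subset F'$ with image $V_4$.

For \ref{prop:ruled}(c) this is a contradiction because $\dim Z=1$. For $H=V_9$ it is one because $V_4$ is not a quotient of $V_9$. For $H=W_8$, the $2$-torsion subgroup $H[2]$ has an image of order two in $H/2H=V_4$, so it fixes a point of $\sigma$. But $H[2]$ is the diagonal $V_4$, which has no fixed point on $F$. This contradicts Lemma~\ref{lem:fixed}(2).
\end{proof}

\section{Proof of Theorem~\ref{thm:A} and Theorem~\ref{thm:B}}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $G=\Autz(X)$. The surface $X_\kk$ is admissible and has Picard rank one.

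Suppose that $G$ acts trivially on $C$. By Proposition~\ref{prop:vertical} and Lemma~\ref{lem:constant}, the group $G$ is maximal in exactly two situations. In the first, $X_\kk\simeq R_{\bk(B)/\kk}\p^1$ with $g(B)\geq2$, and $G\simeq\PGL_2$ acts diagonally. By the Riemann--Hurwitz formula, these are the cases (1)(b)(i) and (2)(a).

In the second, $g(C)\geq2$, $G\simeq\PGL_3$, and there is a $G$-equivariant birational map $\varphi\colon C\times\p^2\rat X$ over $C$. All orbits in $C\times\p^2$ have codimension one, so $\varphi$ is a morphism. The pull-back of an ample divisor has the same positive degree on all fibres, so $\varphi$ is finite. As $X$ is normal, $\varphi$ is an isomorphism. This is (2)(b).

Suppose now that $G$ acts non-trivially on $C$. By Proposition~\ref{prop:structure}, we have $X\simeq A\times^HF$, where $F$ is a Del Pezzo surface of degree $d$ and $\Pic(F)^H$ has rank one. Moreover $G=AZ$ and $N=HZ$. For $d\leq6$, Proposition~\ref{prop:low} gives (1)(a). For $d=8$, Propositions~\ref{prop:quadric} and~\ref{prop:converse} give (1)(b)(ii) and (1)(b)(iii).

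For $d=9$, the maximal pairs are those of Proposition~\ref{prop:plane}, by Proposition~\ref{prop:converse}. Lemma~\ref{lem:PGL} and Theorem~\ref{thm:dictionary} translate (a) into (1)(c)(i), (b) into (1)(c)(ii), and (c), (d) into (1)(c)(iii). Every bundle in (1)(c)(ii) and (1)(c)(iii) arises: take for the character group of $D$ the subgroup of $\Pic^0(C)$ generated by the given line bundles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $G\subset\Bir(C\times\p^2)$ be maximal; it is non-trivial. By Theorem~\ref{thm:groups}(1), we may assume that $G=\Autz(X)$ for a fibration $X\to C$ with $\kk$-rational generic fibre. By maximality, $G$ is the full connected automorphism group of every projective model on which it acts.

Suppose that $G$ acts trivially on $C$. Being connected, it acts on a minimal model $S$ of $X_\kk$, which is admissible by Theorem~\ref{thm:Isk}. By Proposition~\ref{prop:vertical}, the group $G$ is conjugate to $G_S$, and $g(B_S)\geq2$. The group $G_S$ acts on $C\times\p^2$, on $C\times\p^1\times\p^1$ or on $Q_B$; in the last case, this follows from Lemma~\ref{lem:constant} applied to $\SO_3$. We obtain (II), and the threefolds $Q_B$ of (I)(1) with $B\to C$ ramified.

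Otherwise $X=A\times^HF$, and we may replace $F$ by an $H$-minimal model. Then $X_\kk$ is minimal by Proposition~\ref{prop:structure}(3). By Theorem~\ref{thm:Isk} and Proposition~\ref{prop:low}, the surface $F$ is $\p^2$ or $\F_b$ with $b\neq1$. If $F=\p^2$, or if $H$ exchanges the rulings of $\F_0$, then Propositions~\ref{prop:plane} and~\ref{prop:quadric} give the rest of (I)(1).

It remains to apply Proposition~\ref{prop:ruled}, replacing $F$ by its birational model in cases (c) and (d). Case (d) has just been treated. By \eqref{eq:P1} and Theorem~\ref{thm:dictionary}, case (a) gives (I)(2) and case (b) gives (I)(4). In case (c), we get $X=\Al_{2,1}\times_C\p(\Ol_C\oplus\Ll)$. The character group of $H$ is generated by $\Ll$ and by the characters of $V_4$, which form the $2$-torsion subgroup of $\Pic^0(C)$. So $H\to V_4$ has a non-trivial kernel if and only if $\Ll^{\otimes2}\not\simeq\Ol_C$. This is (I)(3).

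Conversely, the generic fibre of each $X$ in the list is a form of $\p^2$ or $\F_b$, so $X$ is birational to $C\times\p^2$. By Theorem~\ref{thm:dictionary}, each $X$ arises from one of the constructions above, and $\Autz(X)$ is maximal by Proposition~\ref{prop:vertical} or Proposition~\ref{prop:converse}. Finally, the headings are distinguished by the generic fibre, except for (I)(2) and (I)(3). Of these two, only the first has $\PGL_2\subset\Autz(X)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ati57} M.~F. Atiyah. Vector bundles over an elliptic curve. \emph{Proc. London Math. Soc. (3)}, 7:414--452, 1957.

\bibitem{Bla09} J.~Blanc. Linearisation of finite abelian subgroups of the Cremona group of the plane. \emph{Groups Geom. Dyn.}, 3:215--266, 2009.

\bibitem{BFT} J.~Blanc, A.~Fanelli, and R.~Terpereau. Connected algebraic groups acting on three-dimensional Mori fibrations. \emph{Int. Math. Res. Not.}, 2023.

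\bibitem{Bri09} M.~Brion. Anti-affine algebraic groups. \emph{J. Algebra}, 321:934--952, 2009.

\bibitem{Bri12} M.~Brion. Homogeneous bundles over abelian varieties. \emph{J. Ramanujan Math. Soc.}, 27:91--118, 2012.

\bibitem{Bri13} M.~Brion. Homogeneous projective bundles over abelian varieties. \emph{Algebra Number Theory}, 7:2475--2510, 2013.

\bibitem{Bri22} M.~Brion. On models of algebraic group actions. \emph{Proc. Indian Acad. Sci. Math. Sci.}, 132, 2022.

\bibitem{BSU13} M.~Brion, P.~Samuel, and V.~Uma. \emph{Lectures on the structure of algebraic groups and geometric applications}. Hindustan Book Agency, 2013.

\bibitem{Dem70} M.~Demazure. Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 3:507--588, 1970.

\bibitem{DG70} M.~Demazure and P.~Gabriel. \emph{Groupes alg\'ebriques}. Masson, 1970.

\bibitem{Enr93} F.~Enriques. Sui gruppi continui di trasformazioni cremoniane nel piano. \emph{Rend. Accad. Lincei}, 1893.

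\bibitem{Fon20} P.~Fong. Connected algebraic groups acting on algebraic surfaces. arXiv:2004.05101.

\bibitem{Fon23} P.~Fong. Automorphism groups of $\p^1$-bundles over geometrically ruled surfaces. arXiv:2310.19597.

\bibitem{FZi22} P.~Fong and S.~Zikas. Connected algebraic subgroups not lying in a maximal one. arXiv:2201.09682.

\bibitem{FZ26} P.~Fong and S.~Zimmermann. Automorphism groups of Mori Del Pezzo fibrations over an irrational curve. arXiv:2603.26416, March 2026.

\bibitem{Hum75} J.~E. Humphreys. \emph{Linear algebraic groups}. Springer, 1975.

\bibitem{Isk79} V.~A. Iskovskikh. Minimal models of rational surfaces over arbitrary fields. \emph{Math. USSR-Izv.}, 14:17--39, 1980.

\bibitem{Isk96} V.~A. Iskovskikh. Factorization of birational maps of rational surfaces from the viewpoint of Mori theory. \emph{Russian Math. Surveys}, 51:585--652, 1996.

\bibitem{Kol24} J.~Koll\'ar. Automorphisms of unstable $\p^1$-bundles. arXiv:2405.18201.

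\bibitem{KS00} J.~Koll\'ar and E.~Szab\'o. Fixed points of group actions and rational maps. Appendix to Z.~Reichstein and B.~Youssin, Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties. \emph{Canad. J. Math.}, 52:1018--1056, 2000.

\bibitem{Ros56} M.~Rosenlicht. Some basic theorems on algebraic groups. \emph{Amer. J. Math.}, 78:401--443, 1956.

\bibitem{Ume85} H.~Umemura. On the maximal connected algebraic subgroups of the Cremona group II. In \emph{Algebraic groups and related topics}, Adv. Stud. Pure Math. 6, 1985.

\bibitem{Wei55} A.~Weil. On algebraic groups of transformations. \emph{Amer. J. Math.}, 77:355--391, 1955.

\end{thebibliography}
\end{document}
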